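\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\atoms}{\mathbb A}
\newcommand{\field}{\mathbb F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Aa}{\mathcal A}
\newcommand{\lin}{\operatorname{\mathsf{Lin}}}
\newcommand{\spl}{\operatorname{\mathsf{split}}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Stacks in Orbit-Finitely Spanned Vector Spaces\\ and Undecidability of Equivalence}
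\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orbit-finitely spanned automata are automata over infinite alphabets whose states are vectors and whose transitions are linear. Their equivalence is decidable for atoms with equality or order. We prove that it is undecidable, over every field, for a structure of atoms that is homogeneous in a finite relational vocabulary and is defined by finitely many forbidden substructures. The reason is that one orbit-finitely spanned space over these atoms can hold an unbounded stack, with push and pop acting as linear maps. We also prove that, over these atoms, orbit-finitely spanned automata are strictly more expressive than weighted orbit-finite automata.
\end{abstract}

\section{Introduction}

A weighted automaton over a field $\field$ can be described in two ways. One can sum the weights of runs, or one can follow a single vector under a sequence of linear maps:
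\[
\underbrace{v_0\in V}_{\text{initial vector}}
\qquad
\underbrace{\delta_a\colon V\to V}_{\text{transition on the letter $a$}}
\qquad
\underbrace{F\colon V\to\field}_{\text{output}}.
\]
The second description underlies Sch\"utzenberger's minimization procedure~\cite{schutz} and the resulting test for equivalence.

Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{BFKM} extended both descriptions to infinite alphabets built from a structure of \emph{atoms}. The first becomes a \emph{weighted orbit-finite automaton}, whose states are finite in number up to automorphisms of the atoms. The second becomes an \emph{orbit-finitely spanned automaton}, where this condition is imposed on a spanning set of $V$. The second model is the one that admits minimization. For equality and ordered atoms they bounded the length of chains of equivariant subspaces, which makes equivalence decidable, and they left decidability for other atoms open. They also conjectured that no oligomorphic atoms admit infinite ascending chains of this kind, a question raised earlier by Camina and Evans~\cite{CE}.

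Yang, Boja\'nczyk and Klin~\cite{YBK} have since proved bounds on chains for the Rado graph and many related structures. A natural goal is to cover all \emph{finitely bounded homogeneous} structures. This class contains the equality atoms, the ordered atoms and the Rado graph, and its members have finite descriptions on which algorithms can operate. Very recently it has turned out to be less tame than expected. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK} found a member with no precompact Ramsey expansion. Carnevale, Feller, Karl and Pinsker~\cite{CFKP} found one with continuum many reducts, and their argument also produces infinite chains of equivariant subspaces over the two-element field. Infinite chains obstruct the known algorithm, but they do not exclude other algorithms.

We exclude all algorithms for orbit-finitely spanned automata. We construct a finitely bounded homogeneous structure $\atoms$ for which the following hold over every field.
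\begin{enumerate}
\item Equivalence of orbit-finitely spanned automata is undecidable. There is even a single automaton for which it is undecidable whether two given vectors have the same behaviour (Theorem~\ref{thm:main}).
\item Some orbit-finitely spanned automaton is not equivalent to any weighted orbit-finite automaton (Theorem~\ref{thm:separation}). So the equivalence of the two models, established in~\cite[Sec.~7]{BFKM} by a uniformization argument, does not extend to all finitely bounded homogeneous atoms.
\item The space $\lin\atoms^4$ has infinite ascending and infinite descending chains of equivariant subspaces (Corollary~\ref{cor:chains}).
\end{enumerate}
We do not settle equivalence for weighted orbit-finite automata over all finitely bounded homogeneous atoms. The second item shows that our reduction cannot be translated into that model.

All three results come from one vector space. We exhibit a deterministic register automaton and take the linear span of the languages accepted by its states. As for any automaton, this span is closed under removing a letter from the front of a word. For our automaton it is also closed under \emph{adding} a letter at the front. The span is therefore a stack, whose contents are represented by singleton languages. A stack of height $n$ is a signed sum of $4^n$ states, in which everything but one word cancels.

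The cancellation mechanism is not ours. The use of two trees that read their levels in opposite orders is from~\cite{BHK}. The two lexicographic orders on pairs, the encoding of decreasing sequences by consecutive pairs, and the resulting parity argument are from the Separation Lemma of~\cite[Sec.~3]{CFKP}. We add the individual bits of the leaves to the vocabulary, which turns the test functions of that lemma into vectors of an equivariant space. We then replace the parity argument by a signed one-step identity, which shows that push is a well-defined linear operation on this space. The consequences for automata rest on this identity.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:automata} defines the automata and states the main theorem. Section~\ref{sec:atoms} constructs the atoms and Section~\ref{sec:stack} constructs the vector space. Section~\ref{sec:undec} proves undecidability, and Section~\ref{sec:sep} separates the two models.

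\section{Orbit-finite sets}\label{sec:prelim}

We use the terminology of~\cite{book,BFKM}. Let $\atoms$ be a countable structure, whose elements are called atoms. For a finite set $B$ of atoms, a \emph{$B$-automorphism} is an automorphism of $\atoms$ that fixes $B$ pointwise. Orbits under these automorphisms are called \emph{$B$-orbits}. An object built from atoms is \emph{supported} by $B$ if every $B$-automorphism fixes it, and it is \emph{equivariant} if it is supported by the empty set. A set of finitely supported objects is \emph{orbit-finite} if it is a finite union of $B$-orbits for some $B$.

The structure $\atoms$ is \emph{oligomorphic} if every $\atoms^n$ is orbit-finite. For such atoms, orbit-finite sets are closed under finite products, and an orbit-finite set supported by $B$ has finitely many $B'$-orbits for every finite $B'\supseteq B$. Moreover, the elements of an orbit-finite set have supports of bounded size. See~\cite[Ch.~3]{book}.

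A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. A homogeneous structure in a finite relational vocabulary is oligomorphic. It is called \emph{finitely bounded} if there is a number $m$ such that a finite structure embeds in it whenever all its substructures with at most $m$ elements do. In this case the finite substructures are described by a finite list of forbidden ones.

We write $\lin Q$ for the space of finite formal linear combinations of elements of $Q$. A vector space with finitely supported elements and operations is \emph{orbit-finitely spanned} if some orbit-finite subset spans it.

\section{Orbit-finitely spanned automata}\label{sec:automata}

Fix a field $\field$. The following model is from~\cite[Sec.~7]{BFKM}.

\begin{definition}
An \emph{orbit-finitely spanned automaton} has an orbit-finite alphabet $\Sigma$, an orbit-finitely spanned vector space $U$, an initial vector $u_0\in U$, a linear map $\delta_a\colon U\to U$ for each $a\in\Sigma$, and a linear map $F\colon U\to\field$. The map $F$ and the function $(u,a)\mapsto\delta_a(u)$ must be finitely supported. The \emph{behaviour} of a vector $u\in U$ is the weighted language
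\[
a_1\cdots a_n\quad\mapsto\quad F(\delta_{a_n}(\cdots\delta_{a_1}(u)\cdots)).
\]
The automaton recognizes the behaviour of $u_0$. Two automata are \emph{equivalent} if they recognize the same weighted language.
\end{definition}

To pose a decision problem we need finite descriptions. We describe an equivariant automaton by an orbit-finite set $G$ of names for spanning vectors, together with:
\begin{itemize}
\item a formal combination in $\lin G$ that denotes $u_0$;
\item the value of $F$ on each orbit of $G$;
\item an equivariant orbit-finite relation that assigns to each $g\in G$ and $a\in\Sigma$ one or more formal combinations in $\lin G$, each denoting the image of $g$ under $\delta_a$.
\end{itemize}
The last item is a relation because there may be no equivariant way to select one expression for a vector. These data determine the recognized language, and allow us to compute its value on any word: at each step, use any of the listed expressions. All coefficients in our descriptions will be integers.

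\begin{theorem}\label{thm:main}
There is a finitely bounded homogeneous structure $\atoms$ such that, over every field $\field$:
\begin{itemize}
\item[(i)] Equivalence of equivariant orbit-finitely spanned automata is undecidable. This holds already when one automaton is zero and the other has outputs in $\{0,1\}$.
\item[(ii)] There is one equivariant orbit-finitely spanned automaton for which it is undecidable whether a given vector has zero behaviour.
\end{itemize}
In both items the alphabet is a single orbit of atoms. Equality of vectors, given as integer combinations of the spanning vectors, is decidable in all the state spaces involved.
\end{theorem}

The last sentence says that the undecidability is not hidden in the definition of the state space.

The proof simulates a machine with two counters. A counter will be a decreasing sequence of atoms, and its value will be the length of the sequence minus one. Such sequences form infinitely many orbits, so the free vector space over them is not orbit-finitely spanned. We will embed it in a space $V$ that is orbit-finitely spanned, in such a way that the counter operations extend to $V$. Two counters are then stored in $V\otimes V$.

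\section{The atoms}\label{sec:atoms}

The atoms will be of three kinds: linearly ordered \emph{points}, and \emph{red} and \emph{blue graphs} on these points. An \emph{edge} is any ordered pair of points. Each colour comes with a linear order on edges:
\begin{align*}
(p,q)<_\red(p',q')\quad&\text{if}\quad p<p',\ \text{ or }\ p=p'\text{ and }q<q',\\
(p,q)<_\blue(p',q')\quad&\text{if}\quad p<p',\ \text{ or }\ p=p'\text{ and }q>q'.
\end{align*}
The two orders agree on edges with different sources, and they are opposite on edges with the same source. The structure will record the first edge on which two graphs of the same colour differ.

\subsection{An amalgamation class}

We begin with a vocabulary that contains functions, and remove them later. It has a unary predicate for each of the three kinds, a binary relation $<$, a ternary relation $E$, and binary functions $\lambda_1,\lambda_2$. We write $(p,q)\in x$ for $E(x,p,q)$.

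\begin{definition}
Let $\Kk$ be the class of finite structures, including the empty one, that satisfy the following conditions.
\begin{itemize}
\item[(K1)] Every element has exactly one kind. The relation $<$ is a linear order on the points and involves no other elements. If $E(x,p,q)$ holds, then $x$ is a graph and $p,q$ are points.
\item[(K2)] If $x\neq x'$ are graphs of the same colour $c$, then
\[
\spl(x,x')\ :=\ (\lambda_1(x,x'),\lambda_2(x,x'))
\]
is an edge. It belongs to exactly one of $x$ and $x'$, and these graphs agree on every edge that is $<_c$-smaller.
\item[(K3)] For all other pairs of elements, $\lambda_1(a,b)=\lambda_2(a,b)=a$.
\end{itemize}
\end{definition}

In other words, a member of $\Kk$ is a finite linear order $P$ with a red and a blue family of subsets of $P^2$, and these data determine the functions. The conditions are universal, so $\Kk$ is closed under substructures. The substructure generated by a set $S$ consists of $S$ and the endpoints of splits of graphs from $S$. It has at most $|S|^2$ elements. In particular, adding points to a substructure gives a substructure.

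\begin{lemma}\label{lem:amalg}
The class $\Kk$ has the amalgamation property.
\end{lemma}
\begin{proof}
Let $B_1,B_2\in\Kk$ intersect in a common substructure $A$. Let $P_i$ be the set of points of $B_i$, and choose a linear order on $P=P_1\cup P_2$ that extends both given orders. We assign a set $\hat x\subseteq P^2$ to every graph $x$ of $B_1$ or $B_2$, so that for $i\in\{1,2\}$:
\begin{itemize}
\item[(a)] if $x\in B_i$, then $\hat x\cap P_i^2$ is the set of edges of $x$ in $B_i$;
\item[(b)] if $x\ne x'$ are graphs of $B_i$ of colour $c$, then $\hat x$ and $\hat x'$ agree on all edges of $P^2$ that are $<_c$-smaller than $\spl(x,x')$.
\end{itemize}
For $x\in A$, let $\hat x$ be the union of its edge sets in $B_1$ and $B_2$. These sets agree on $(P_1\cap P_2)^2$, so (a) holds. Condition (b) holds for $x,x'\in A$, because their split is the same in $B_1$ and $B_2$, and an edge outside $P_1^2\cup P_2^2$ belongs to neither $\hat x$ nor $\hat x'$.

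We treat the remaining graphs one at a time. Let $x\in B_i\setminus A$ have colour $c$. If no graph of $B_i$ of this colour has been treated, let $\hat x$ be the edge set of $x$. Otherwise choose a treated graph $z\in B_i$ of colour $c$ for which $\spl(x,z)$ is $<_c$-largest. Let $\hat x$ agree with $x$ on $P_i^2$, and with $\hat z$ elsewhere.

Condition (a) is clear. For (b), take a treated graph $z'\in B_i$ of colour $c$ and an edge $e<_c\spl(x,z')$. If $e\in P_i^2$, then $\hat x$ and $\hat z'$ agree on $e$ by (a). If not, it suffices to show that $\hat z$ and $\hat z'$ agree on $e$, and we may assume $z\neq z'$. By the choice of $z$, both $z$ and $z'$ agree with $x$ on the edges of $P_i^2$ below $\spl(x,z')$. Hence $\spl(z,z')\geq_c\spl(x,z')>_c e$, and (b) for $z,z'$ applies.

The order $P$ and the sets $\hat x$, with their colours, define a member of $\Kk$. By (a) and (b), the map that fixes points and sends $x$ to $\hat x$ is an embedding of each $B_i$. The two embeddings agree on $A$.
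\end{proof}

Taking $A$ to be empty gives joint embedding. By Fra\"iss\'e's theorem~\cite[Sec.~7.1]{hodges}, there is a countable homogeneous structure whose finitely generated substructures are, up to isomorphism, the members of $\Kk$. From now on, $\atoms$ denotes this structure. It satisfies (K1)--(K3), and it has the \emph{extension property}: if $B$ is a finite substructure of $\atoms$ and $B\subseteq B'\in\Kk$, then $B'$ embeds in $\atoms$ by a map that is the identity on $B$.

\begin{lemma}\label{lem:ext}
The structure $\atoms$ has the following properties.
\begin{itemize}
\item[(i)] For every graph $x$ and every edge $d$, there is a graph $x'$ of the same colour with $\spl(x,x')=d$.
\item[(ii)] Let $B$ be a finite substructure. At every position in the order of its points there is a new point $a$ such that, in $B\cup\{a\}$, no graph has an edge with endpoint $a$.
\end{itemize}
\end{lemma}
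\begin{proof}
For (i), the graph $x$ and the endpoints of $d$ form a substructure. Extend it by a graph that differs from $x$ exactly on $d$. For (ii), extend $B$ by a point that lies on no edge of any graph. All graphs agree on the new edges, so no split changes. In both cases, apply the extension property.
\end{proof}

In particular, the points are densely ordered without endpoints. By homogeneity they form a single orbit.

\subsection{A finite relational vocabulary}

A \emph{short term} is a variable, or a term $\lambda_i(u,v)$ where $u$ and $v$ are variables. Consider the formulas
\begin{equation}\label{eq:vocab}
\text{``$u$ has a given kind''},\qquad t=t',\qquad t<t',\qquad E(u,t,t'),
\end{equation}
where $u$ is a variable and $t,t'$ are short terms. Up to renaming of variables there are finitely many of them, and each has at most five variables. Let $\atoms_{\mathrm{rel}}$ be the relational structure with the same elements as $\atoms$ and one relation for each of these formulas. The two structures have the same automorphisms, and therefore the same orbit-finite sets and the same automata.

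\begin{lemma}\label{lem:bounded}
The structure $\atoms_{\mathrm{rel}}$ is homogeneous and finitely bounded.
\end{lemma}
\begin{proof}
Let $h$ be an isomorphism between finite substructures of $\atoms_{\mathrm{rel}}$. Extend it to the generated substructures of $\atoms$ by
\[
\lambda_i(x,x')\quad\mapsto\quad\lambda_i(h(x),h(x')).
\]
Since $h$ preserves and reflects the formulas in~\eqref{eq:vocab}, the extension is a well-defined bijection that preserves and reflects kinds, $<$ and $E$. It preserves the functions, by its definition and (K3). It therefore extends to an automorphism.

For finite boundedness, let $C$ be a finite structure in the relational vocabulary, all of whose substructures with at most seven elements embed in $\atoms_{\mathrm{rel}}$. A \emph{name} is either a point of $C$, or a formal expression $\lambda_i(x,x')$ where $x,x'$ are distinct graphs of $C$ of the same colour. A name mentions at most two elements. The relations of $C$ give truth values to the statements $t=t'$, $t<t'$ and $E(x,t,t')$ for all names $t,t'$ and graphs $x$. We observe:
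\begin{itemize}
\item Three names mention at most six elements. Hence $=$ is an equivalence on names, and $<$ induces a linear order on the set $P$ of its classes.
\item A graph and three names mention at most seven elements. Hence $E(x,t,t')$ depends only on $x$ and the classes of $t$ and $t'$.
\item An instance of (K2) involves two graphs, their split, and two further names. It mentions at most six elements, and so it holds.
\end{itemize}
Thus $P$ and the graphs of $C$ form a structure $B\in\Kk$. The natural map from $C$ to $B$ is injective. It preserves and reflects every instance of~\eqref{eq:vocab} whose terms are names, by construction. Any other instance involves at most five elements, which embed in $\atoms_{\mathrm{rel}}$. By (K1) and (K3), its truth value is then determined, in the same way in $C$ and in $B$, by kinds, equalities and the instances already considered. Since $B$ embeds in $\atoms$, the structure $C$ embeds in $\atoms_{\mathrm{rel}}$.
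\end{proof}

The structure promised in Theorem~\ref{thm:main} is $\atoms_{\mathrm{rel}}$. We continue to use $\atoms$, and ``substructure'' will mean a substructure closed under $\lambda_1$ and $\lambda_2$.

\section{A vector space closed under push and pop}\label{sec:stack}

A \emph{stack} is a nonempty decreasing sequence of points
\[
s=(s_0>s_1>\cdots>s_n).
\]
Its \emph{top} is $s_0$, its \emph{bottom} is $s_n$, and its \emph{height} is $n$. Its \emph{edges} are the pairs $(s_{i-1},s_i)$ for $1\le i\le n$. We write $[s]$ for the function from stacks to $\field$ that maps $s$ to $1$ and every other stack to $0$.

\begin{definition}
For points $p,r$, a red graph $x$ and a blue graph $y$, let $\gen{p,r,x,y}$ be the function from stacks to $\field$ defined by
\[
\gen{p,r,x,y}(s)=
\begin{cases}
1&\text{if $s$ has top $p$ and bottom $r$, and all its edges are in both $x$ and $y$},\\
0&\text{otherwise.}
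\end{cases}
\]
These functions are called \emph{generators}. Let $V$ be the vector space that they span.
\end{definition}

Automorphisms act on functions by $(\pi\varphi)(s)=\varphi(\pi^{-1}s)$, and
\[
\pi\gen{p,r,x,y}=\gen{\pi p,\pi r,\pi x,\pi y}.
\]
So the generators form an equivariant orbit-finite set, and $V$ is orbit-finitely spanned.

\begin{example}
Consider the deterministic register automaton with states $(p,r,x,y)$ that reads points. On a letter $a$ it moves to $(a,r,x,y)$ if $a<p$ and the edge $(p,a)$ is in both $x$ and $y$, and otherwise it rejects. A state is accepting if $p=r$. The generator $\gen{p,r,x,y}$ is the language of the state $(p,r,x,y)$, with $p$ written in front of every word.
\end{example}

We now define the stack operations. They act on those functions $\varphi$ from stacks to $\field$ whose nonzero values occur on stacks with only finitely many different tops. Every vector of $V$ is such a function. For a point $a$ and a stack $s=(s_0,\ldots,s_n)$, put
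\begin{align*}
(\push_a\varphi)(s)&=\varphi(s_1,\ldots,s_n)&&\text{if $s_0=a$ and $n\geq1$},\\
(\pop_a\varphi)(s)&=\textstyle\sum_{p>a}\varphi(p,s_0,\ldots,s_n)&&\text{if $s_0=a$},\\
(\zero\,\varphi)(s)&=\varphi(s)&&\text{if $n=0$},
\end{align*}
and let the value be $0$ in all other cases. Let $\out(\varphi)$ be the sum of the values of $\varphi$ on stacks of height $0$. All four maps are linear, and they are equivariant in the arguments $a$ and $\varphi$. On a single stack they behave as their names suggest:
\begin{equation}\label{eq:single}
\begin{aligned}
\push_a[s]&=[a,s_0,\ldots,s_n]&&\text{if $a>s_0$},\\
\pop_a[s]&=[s_1,\ldots,s_n]&&\text{if $n\geq 1$ and $a=s_1$},\\
\zero\,[s]&=[s]\quad\text{and}\quad\out\,[s]=1&&\text{if $n=0$},
\end{aligned}
\end{equation}
and the result is $0$ otherwise. The letter $a$ in $\pop_a$ names the top that is to be uncovered.

\begin{theorem}\label{thm:stack}
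The space $V$ is closed under $\zero$, $\pop_a$ and $\push_a$ for every point $a$. It contains $[s]$ for every stack $s$.
\end{theorem}

The main step is the following identity.

\begin{lemma}\label{lem:push}
Let $\gen{p,r,x,y}$ be a generator, let $a>p$, and let $d$ be the edge $(a,p)$. Take any red graph $x'$ and any blue graph $y'$ with
\[
\spl(x,x')=\spl(y,y')=d.
\]
Write $\{x,x'\}=\{x_0,x_1\}$ and $\{y,y'\}=\{y_0,y_1\}$, where $x_1$ and $y_1$ are the graphs that contain $d$. Then
\begin{equation}\label{eq:push}
\push_a\gen{p,r,x,y}=
\gen{a,r,x_1,y_1}-\gen{a,r,x_0,y_1}-\gen{a,r,x_1,y_0}+\gen{a,r,x_0,y_0}.
\end{equation}
\end{lemma}
\begin{proof}
We evaluate both sides on a stack $s=(s_0,\ldots,s_n)$. Both vanish unless $s$ has top $a$ and bottom $r$, so assume that it does. For a graph $z$, let $\chi(z)$ be $1$ if $z$ contains all edges of $s$, and $0$ otherwise. The right side of~\eqref{eq:push} has the value
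\[
\underbrace{\big(\chi(x_1)-\chi(x_0)\big)}_{\text{red factor}}\cdot
\underbrace{\big(\chi(y_1)-\chi(y_0)\big)}_{\text{blue factor}}.
\]
If $n=0$, then both factors are zero, and so is the left side. Assume $n\geq1$. Every edge of $s$ other than the first has its source below $a$, and is therefore smaller than $d$ in both orders. On these edges $x_0$ and $x_1$ agree with $x$, and $y_0$ and $y_1$ agree with $y$. It remains to compare the first edge $(a,s_1)$ with $d$.
\begin{itemize}
\item If $s_1<p$, then $(a,s_1)<_\red d$. The graphs $x_0$ and $x_1$ agree on all edges of $s$, so the red factor is zero. The left side is zero because $s_1\ne p$.
\item If $s_1>p$, then $(a,s_1)<_\blue d$. Now the blue factor is zero, and so is the left side.
\item If $s_1=p$, then the first edge is $d$, so $\chi(x_0)=\chi(y_0)=0$. The product $\chi(x_1)\chi(y_1)$ is $1$ exactly when the remaining edges of $s$ are in both $x$ and $y$. This is the value of $\gen{p,r,x,y}$ on $(s_1,\ldots,s_n)$, which is the value of the left side.\qedhere
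\end{itemize}
\end{proof}

The graphs $x'$ and $y'$ are not determined by the generator and the letter $a$, and neither are the individual summands in~\eqref{eq:push} that involve them. Only the sum is independent of the choice.

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
For closure it suffices to consider a generator $g=\gen{p,r,x,y}$. Directly from the definitions,
\begin{equation}\label{eq:easy}
\begin{aligned}
\zero\,g&=g\quad\text{and}\quad\out\,g=1&&\text{if $p=r$},\\
\pop_a\,g&=\gen{a,r,x,y}&&\text{if $a<p$ and $(p,a)$ is in both $x$ and $y$},
\end{aligned}
\end{equation}
and the results are $0$ otherwise. If $a\leq p$, then $\push_a\,g=0$. If $a>p$, then Lemma~\ref{lem:ext}(i) supplies the graphs $x',y'$ needed in Lemma~\ref{lem:push}, so $\push_a\,g\in V$.

For any $x,y$, the generator $\gen{p,p,x,y}$ is the vector $[p]$ of the one-point stack. By~\eqref{eq:single}, every vector $[s]$ is obtained from such a vector by pushes.
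\end{proof}

The proof is effective: it expresses a stack of height $n$ as a signed sum of $4^n$ generators.

\begin{corollary}\label{cor:chains}
Over every field, $\lin\atoms^4$ has an infinite ascending chain and an infinite descending chain of equivariant subspaces.
\end{corollary}
\begin{proof}
The vectors $[s]$ are linearly independent, and there are stacks of every height. Their spans for heights at most $n$ form a strictly ascending chain of equivariant subspaces of $V$. Their spans for heights at least $n$ form a strictly descending one. Map each tuple $(p,r,x,y)$ of the appropriate kinds to its generator, and all other tuples to zero. This defines an equivariant linear surjection $\lin\atoms^4\to V$. Take the preimages of the two chains.
\end{proof}

We identify $V\otimes V$ with the span of the functions $(s,t)\mapsto g(s)g'(t)$, where $g$ and $g'$ are generators. This space is orbit-finitely spanned as well.

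\begin{lemma}\label{lem:equality}
It is decidable whether a given integer combination of generators is zero in $V$. The same holds for $V\otimes V$.
\end{lemma}
\begin{proof}
Let $g_i=\gen{p_i,r_i,x_i,y_i}$ for $i\in\{1,\ldots,m\}$. It suffices to compute which sets occur as $\{i: g_i(s)=1\}$ when $s$ ranges over all stacks. For $V\otimes V$, we do this separately in each coordinate.

Consider the transition system whose states are pairs $(a,I)$, where $a$ is a point and $I\subseteq\{1,\ldots,m\}$. Its initial states are the pairs $(a,\{i:p_i=a\})$. Its transitions are
\[
(a,I)\ \to\ \big(b,\{i\in I:(a,b)\text{ is in both }x_i\text{ and }y_i\}\big)\qquad\text{for }b<a.
\]
The sets that we seek are $\{i\in I:r_i=a\}$ for reachable states $(a,I)$.

The system is supported by the substructure $B$ generated by the atoms in $g_1,\ldots,g_m$. Its reachable states therefore form a union of $B$-orbits, and can be found by a search in the finite graph of $B$-orbits. That graph is computable, because the $B$-orbits of points and of pairs of points are obtained by listing the extensions of $B$ in $\Kk$ by at most two points. Finally, testing whether a sum of integer coefficients vanishes in $\field$ needs only the characteristic of $\field$.
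\end{proof}

\section{Undecidability}\label{sec:undec}

A \emph{two-counter machine} has a finite set $K$ of control states, including an initial state $k_0$ and a halting state $k_h$. Every state other than $k_h$ has one instruction, of one of two forms:
\begin{itemize}
\item increment counter $i$ and go to $k'$;
\item if counter $i$ is zero then go to $k'$, otherwise decrement it and go to $k''$.
\end{itemize}
A machine \emph{accepts} if it reaches $k_h$ with both counters zero. We use two classical facts~\cite[Ch.~14]{minsky}. It is undecidable whether a given machine accepts from the counter values $(0,0)$. There is also a fixed machine for which it is undecidable, given $n$, whether it accepts from $(n,0)$. The requirement of zero counters is harmless, since a machine can empty its counters before halting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a machine $M$, we define an automaton $\Aa_M$ whose letters are the points. Its state space is
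\[
U\quad=\quad\underbrace{\field\cdot\bot}_{\text{initial vector }\bot}\quad\oplus\quad\bigoplus_{k\in K}\ \underbrace{V\otimes V}_{\text{two counters}}.
\]
We write $(k,w)$ for the vector $w$ in the summand indexed by $k$. A superscript $(i)$ on an operation means that it acts on the $i$-th tensor factor. The transition on a letter $a$ is the linear map given by
\begin{align*}
\bot&\ \mapsto\ (k_0,[a]\otimes[a]),\\
(k,w)&\ \mapsto\ (k',\push_a^{(i)}w)&&\text{if $k$ increments counter $i$},\\
(k,w)&\ \mapsto\ (k',\zero^{(i)}w)+(k'',\pop_a^{(i)}w)&&\text{if $k$ tests counter $i$},\\
(k_h,w)&\ \mapsto\ 0.
\end{align*}
The output map is $\out\otimes\out$ on the summand indexed by $k_h$, and zero on all other summands.

By Theorem~\ref{thm:stack}, this is an equivariant orbit-finitely spanned automaton. Equations~\eqref{eq:push} and~\eqref{eq:easy}, together with $[a]=\gen{a,a,x,y}$, give a finite description of it that can be computed from $M$. Equality in $U$ is decidable by Lemma~\ref{lem:equality}.

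Say that the vector $(k,[s]\otimes[t])$ \emph{represents} the configuration of $M$ with control state $k$ and with the heights of $s$ and $t$ as counter values. Suppose that $u$ represents a configuration with $k\neq k_h$. By~\eqref{eq:single}:
\begin{itemize}
\item For every letter $a$, the vector $\delta_a(u)$ is either zero or represents the next configuration. In a test, $\zero$ vanishes on a stack of positive height and $\pop_a$ vanishes on a stack of height zero, so at most one summand is nonzero.
\item For some letter $a$, the vector $\delta_a(u)$ is nonzero. For an increment, take any point above the top of the relevant stack. For a decrement, take the second point of that stack. For a successful zero test, take any point.
\end{itemize}
The output on a vector that represents a configuration is $1$ if the control state is $k_h$ and both counters are zero, and it is $0$ otherwise. Hence the behaviour of such a vector has values in $\{0,1\}$, and it is nonzero exactly when $M$ accepts from that configuration.

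Every letter takes $\bot$ to a vector that represents $(k_0,0,0)$. So $\Aa_M$ is equivalent to the zero automaton if and only if $M$ does not accept from $(0,0)$. This proves (i).

For (ii), let $M$ be the fixed machine above. From $n$ we can compute, using Lemma~\ref{lem:push}, a combination of generators that represents $(k_0,n,0)$. Its behaviour is zero if and only if $M$ does not accept from $(n,0)$.
\end{proof}

Words can be enumerated up to automorphism, and outputs can be computed. So inequivalence is recursively enumerable for descriptions with integer coefficients, and the reduction shows that equivalence is $\Pi^0_1$-complete.

\section{Comparison with weighted automata}\label{sec:sep}

A \emph{weighted orbit-finite automaton}~\cite[Sec.~3]{BFKM} has orbit-finite sets $Q$ and $\Sigma$ of states and letters, and finitely supported initial, transition and final weights. It is required to be \emph{non-guessing}: only finitely many states have nonzero initial weight, and each state has only finitely many outgoing transitions of nonzero weight on each letter. Every word then determines a \emph{configuration} in $\lin Q$, and the automaton is an orbit-finitely spanned automaton with state space $\lin Q$. We show that the converse translation is impossible over $\atoms$.

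\begin{theorem}\label{thm:separation}
Let $L$ be the weighted language over the alphabet of points that has value $1$ on the words
\[
a_0\,a_1\cdots a_{n-1}\,a_n\,a_{n-1}\cdots a_1\,a_0\qquad\text{with } n\geq 0\text{ and } a_0<a_1<\cdots<a_n,
\]
and value $0$ on all other words. Over every field, $L$ is recognized by an equivariant orbit-finitely spanned automaton, and by no weighted orbit-finite automaton.
\end{theorem}

For the first half, use the space $\field\cdot\bot\oplus V\oplus V$, with the two copies of $V$ labelled $\uparrow$ and $\downarrow$. The transition on $a$ is
\[
\bot\mapsto(\uparrow,[a]),\qquad
(\uparrow,\varphi)\mapsto(\uparrow,\push_a\varphi)+(\downarrow,\pop_a\varphi),\qquad
(\downarrow,\varphi)\mapsto(\downarrow,\pop_a\varphi).
\]
The output is $\out$ on both copies and zero on $\bot$. By~\eqref{eq:single}, this automaton recognizes $L$.

For the second half, we show that a weighted automaton reaches only polynomially many states on words over a suitable set of $N$ points. Fix a weighted orbit-finite automaton with states $Q$, and a finite substructure $C$ that supports it. There is a number $k$ such that every state is supported by a finite substructure that contains $C$ and has at most $k$ points.

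Call a finite set $S$ of points \emph{blank} if its elements are above all points of $C$, and in the substructure $C\cup S$ no graph has an edge with an endpoint in $S$. Subsets of blank sets are blank, and Lemma~\ref{lem:ext}(ii) provides blank sets of all sizes. By homogeneity, the order-preserving bijection between two blank sets of equal size extends to a $C$-automorphism.

For a blank set $S$, define
\[
Q(S)\quad=\quad\{q\in Q:\text{ the $(C\cup S)$-orbit of $q$ is finite}\}.
\]
This set is finite, since $Q$ has finitely many $(C\cup S)$-orbits. Its size depends only on $|S|$.

\begin{lemma}\label{lem:drop}
Let $S$ be blank, let $q\in Q(S)$, and let $B\supseteq C$ be a finite substructure that supports $q$. If $a\in S\setminus B$, then $q\in Q(S\setminus\{a\})$.
\end{lemma}
\begin{proof}
Put $S_0=S\setminus\{a\}$. Let $\Gamma$ be the largest interval of points that contains $a$ and is disjoint from $C\cup S_0$. Call an increasing tuple from $\Gamma$ \emph{good} if its union with $S_0$ is blank. All good tuples of a given length lie in one $(C\cup S_0)$-orbit. When $S_0\cup\{b\}$ is blank, write $Q_b$ for $Q(S_0\cup\{b\})$. All these sets have the same size, which we call $\alpha$.

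\begin{claim}\label{cl:clone}
There is a good pair $a<a'$ with $q\in Q_a\cap Q_{a'}$.
\end{claim}
\begin{proof}
Extend the substructure $D=B\cup S$ by a point $a'$ immediately above $a$. Put an edge in a graph of the extension exactly when the edge obtained by replacing $a'$ with $a$ is in that graph in $D$.

All graphs of $D$ are in $B$, and $a\notin B$, so $a$ is not an endpoint of any split. Therefore, if an edge is strictly below a split in either order, it remains so after $a'$ is replaced with $a$. Hence the splits do not change, and we obtain an extension of $D$ in $\Kk$. Realize it in $\atoms$ by the extension property.

The set $S\cup\{a'\}$ is blank. The map that fixes $D\setminus\{a\}$ and sends $a$ to $a'$ is an isomorphism of substructures, so it extends to an automorphism. This automorphism fixes $q$ and maps $Q_a$ onto $Q_{a'}$.
\end{proof}

\begin{claim}\label{cl:triple}
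For every good triple $b<c<d$, we have $Q_c\cap Q_d\subseteq Q_b$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:ext}(ii), there is a good tuple $b_1<\cdots<b_m<d'$ with $m>2^\alpha$. Two of the sets $Q_{b_i}\cap Q_{d'}$ must coincide. Since all good triples lie in one orbit, it follows that $Q_b\cap Q_d=Q_c\cap Q_d$.
\end{proof}

Now let $\pi_1,\ldots,\pi_m$ be any $(C\cup S_0)$-automorphisms. By Lemma~\ref{lem:ext}(ii), there is one point $b\in\Gamma$ such that all the triples $b<\pi_i(a)<\pi_i(a')$ are good. The two claims give
\[
\pi_i(q)\ \in\ Q_{\pi_i(a)}\cap Q_{\pi_i(a')}\ \subseteq\ Q_b\qquad\text{for every }i.
\]
So the $(C\cup S_0)$-orbit of $q$ has at most $\alpha$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
It remains to show that the fixed weighted automaton does not recognize $L$. By repeated use of Lemma~\ref{lem:drop}, for every blank $S$ we have
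\[
Q(S)\quad=\bigcup_{S_0\subseteq S,\ |S_0|\leq k}Q(S_0).
\]
Hence $|Q(S)|=O(|S|^k)$. The configuration of a word with letters in $S$ is a finite linear combination of states, and it is fixed by every $(C\cup S)$-automorphism. It therefore belongs to $\lin Q(S)$.

Take a blank set $S=\{b_0<\cdots<b_{N+1}\}$. For $I=\{i_1<\cdots<i_n\}\subseteq\{1,\ldots,N\}$, define the words
\[
u_I=b_0\,b_{i_1}\cdots b_{i_n}\,b_{N+1}
\qquad\text{and}\qquad
v_I=b_{i_n}\cdots b_{i_1}\,b_0.
\]
Then $L(u_Iv_J)$ is $1$ if $I=J$, and $0$ otherwise. For a fixed suffix, the output of the automaton is a linear function of the configuration of the prefix. If the automaton recognized $L$, the $2^N$ configurations of the words $u_I$ would thus be linearly independent. They lie in a space of dimension $O(N^k)$, which is a contradiction for large $N$.
\end{proof}

The polynomial bound above also shows what a reduction for weighted orbit-finite automata would have to overcome. Our stack uses exponentially many generators, built from auxiliary graphs that never appear in the input. A non-guessing automaton would have to read these graphs, and would have to cope with inputs that list only some of them. Whether its equivalence problem can be undecidable over a finitely bounded homogeneous structure remains open.

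\end{document}
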